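\documentclass{amsart}
\usepackage{amsthm, amssymb, enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sur}{\mathrm{Sur}}
\newcommand{\cok}{\mathrm{cok}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\al}{\alpha}
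\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ze}{\zeta}

\begin{document}

\title[A short proof of the sharp threshold for random $p$-adic matrices]{A short proof of the sharp threshold for universality of cokernels of classical random $p$-adic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung, Lee and Yu proved that the cokernel of an $\alpha_n$-balanced non-symmetric, symmetric or alternating random matrix over $\mathbb{Z}_p$ has the same limiting distribution as in the Haar model when $\alpha_n = \frac{c \log n}{n}$ and $c>1$. We give a short proof, which needs only $n\alpha_n-\log n\to\infty$. The moments are compared directly with those of a uniform matrix, and the difference is controlled by a geometric series. The alternating case is reduced to Wood's moment theorem by dividing out a random element. The same estimate handles finitely many primes at once, as well as sandpile groups of random graphs.
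\end{abstract}
\maketitle

\section{Introduction} \label{Sec1}

Fix a prime $p$. Throughout, $\fM_n(R)$ stands for one of three spaces of $n\times n$ matrices over a commutative ring $R$: all matrices $\M_n(R)$, symmetric matrices $\Sym_n(R)$, or alternating matrices $\Alt_n(R)$. Alternating means skew-symmetric with zero diagonal. The \emph{free entries} of such a matrix are, respectively, all entries, those on or above the diagonal, and those strictly above it.

Let $0<\al\le 1/2$. A random element of $\zp$ is \emph{$\al$-balanced} if no residue class modulo $p$ has probability greater than $1-\al$. For a random element of $\bZ/a\bZ$, we require this for each prime dividing $a$. A random matrix is \emph{$\al$-balanced} if its free entries are independent and $\al$-balanced. Their laws may differ.

We begin with the limiting distributions in the Haar model. Call a finite abelian $p$-group $H$ a \emph{square} if $H\cong K\times K$ for some $K$. In that case $\Sp(H)$ denotes the group of automorphisms preserving a fixed nondegenerate alternating pairing on $H$.

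\begin{thm} \label{thm_haar}
Let $U(n)$ be Haar distributed in $\fM_n(\zp)$, and let $H$ be a finite abelian $p$-group.
\begin{enumerate}[label=(\alph*)]
\item If $\fM_n=\M_n$, then
\begin{equation} \label{eq_a}
\lim_{n\to\infty}\bP(\cok(U(n))\cong H)=\frac{1}{|\Aut(H)|}\prod_{i=1}^{\infty}(1-p^{-i}).
\end{equation}
\item If $\fM_n=\Sym_n$, then
\begin{equation} \label{eq_b}
\lim_{n\to\infty}\bP(\cok(U(n))\cong H)=\frac{\#\{\text{perfect symmetric pairings } H\times H\to\bC^*\}}{|H||\Aut(H)|}\prod_{i=1}^{\infty}(1-p^{1-2i}).
\end{equation}
\item If $\fM_n=\Alt_n$ and $H$ is a square, then
\begin{align}
\lim_{n\to\infty}\bP(\cok(U(2n))\cong H)&=\frac{|H|}{|\Sp(H)|}\prod_{i=1}^{\infty}(1-p^{1-2i}), \label{eq_c}\\
\lim_{n\to\infty}\bP(\cok(U(2n+1))\cong \zp\times H)&=\frac{1}{|\Sp(H)|}\prod_{i=2}^{\infty}(1-p^{1-2i}). \label{eq_d}
\end{align}
If $H$ is not a square, both limits are $0$.
\end{enumerate}
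Each of the four limits defines a probability distribution on the isomorphism classes of $H$.
\end{thm}

These laws come from \cite{FW89}, \cite{CKLPW15} and \cite{BKLPR15}, respectively. For (b) and (c) in exactly this form, see \cite[Theorem 1.3]{Woo17} and \cite[Theorem 1.13]{NW25}. We use Theorem \ref{thm_haar} only to name the limits.

Wood \cite{Woo17, Woo19} and Nguyen and Wood \cite{NW25} showed that the same formulas hold for $\al$-balanced matrices with $\al$ fixed. In the non-symmetric model, Nguyen and Wood \cite[Theorem 4.1]{NW22} allowed any $\al_n$ with $n\al_n/\log n\to\infty$, and Lee \cite{Lee25} reached $\al_n=\frac{c\log n}{n}$, $c>1$, over $\fp$. Jung, Lee and Yu \cite[Theorem 1.5]{JLY26} then treated $\al_n=\frac{c\log n}{n}$, $c>1$, for all three models over $\zp$. More recently, Shen \cite{She26a}, \cite[Theorem 1.4]{She26b} weakened the hypothesis in the non-symmetric model to
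\begin{equation} \label{eq_hyp}
n\al_n-\log n\to\infty .
\end{equation}
The purpose of this paper is to give a short proof of the following statement, which contains the theorem of Jung, Lee and Yu.

\begin{thm} \label{thm_main}
Let $\al_n\in(0,1/2]$ satisfy \eqref{eq_hyp}, and let $A(n)\in\fM_n(\zp)$ be $\al_n$-balanced for all large $n$. Then Theorem \ref{thm_haar} remains true with $A(n)$ in place of $U(n)$. In particular, this holds for $\al_n=\frac{c\log n}{n}$ with any constant $c>1$.
\end{thm}

To our knowledge, the symmetric and alternating cases were not previously known under \eqref{eq_hyp}. Like \cite{JLY26}, we use the moment method. Write $\Sur(X,G)$ for the set of surjective homomorphisms $X\to G$, and put $\wedge^2G=(G\otimes G)/\langle g\otimes g : g \in G\rangle$. Apart from Theorem \ref{thm_haar}, the only result we import is the following.

\begin{thm} \label{thm_wood}
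(\cite[Theorem 3.1]{Woo19}; see also \cite[Theorem 8.3]{Woo17}) Let $a\ge1$, and let $X_n$ and $Y_n$ be random finite abelian groups killed by $a$. Suppose that for every finite abelian group $G$ killed by $a$, the sequences $\bE(\#\Sur(X_n,G))$ and $\bE(\#\Sur(Y_n,G))$ converge to a common limit $M_G\le|\wedge^2G|$. Then for every finite abelian group $K$ killed by $a$, the sequences $\bP(X_n\cong K)$ and $\bP(Y_n\cong K)$ converge to a common limit.
\end{thm}

The estimate to be proved is a comparison of moments.

\begin{thm} \label{thm_moment}
Let $a\ge2$, and let $\al_n\in(0,1/2]$ satisfy \eqref{eq_hyp}. Let $A(n)$ be $\al_n$-balanced and let $U(n)$ be uniform, both in $\fM_n(\bZ/a\bZ)$. Then for every finite abelian group $G$ killed by $a$,
$$
\bE(\#\Hom(\cok(A(n)),G))-\bE(\#\Hom(\cok(U(n)),G))\to0 .
$$
\end{thm}

Several ingredients come from earlier work. The Fourier expansion of the moments is due to Wood \cite{Woo17}. Its form in terms of isotropic subgroups, the use of popular values, and the idea of summing over the non-exceptional coordinates one at a time are taken from \cite{Lee25} and \cite{JLY26}. Lemma \ref{lem_fourier}(b) is a variant of an averaged estimate of Shen \cite[Lemma 3.5]{She26a}, \cite[Lemma 2.6]{She26b}. The symmetrization in its proof is classical (see \cite{Hal77}), as are binomial sums like the one in Section \ref{Sub42} (see \cite{BKW97}). Dividing a random group by random elements goes back to Cohen and Lenstra \cite{CL84}. Everything we need from this list is proved below.

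The proof is shorter than that of \cite{JLY26} for four reasons.
\begin{enumerate}
\item The error term is split in \cite[Section 4]{JLY26} into six cases, using three cutoffs. We have two cases and one cutoff. We work with the subgroup generated by the popular values, and one bound covers every number of coordinates outside it.
\item The main term is exactly the moment of a uniform matrix. Maximal isotropic subgroups therefore need not be classified or counted.
\item The reduction of the entry laws to extreme points, used in \cite{Lee25, JLY26, She26b}, is replaced by a truncation that works for every modulus.
\item The alternating moments are too large for Theorem \ref{thm_wood}, so \cite{JLY26} relies on a second moment theorem, \cite[Theorem 4.1]{NW25}. We avoid it by noting that an alternating cokernel can be recovered from its quotient by any one element and the parity of $n$.
\end{enumerate}

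Section \ref{Sec2} gives the moment formula, Section \ref{Sec3} evaluates its main term, and Section \ref{Sec4} bounds the error. Theorem \ref{thm_main} is deduced in Section \ref{Sec5}. Section \ref{Sec6}, which is not needed for that theorem, treats sharpness, finite sets of primes and random graphs.

\section{The moment} \label{Sec2}

\subsection{Setting} \label{Sub21}
We keep the hypotheses of Theorem \ref{thm_moment} and fix the following notation.
\begin{itemize}
\item $R=\bZ/a\bZ$, $\ze=\exp(2\pi i/a)$ and $[n]=\{1,\ldots,n\}$.
\item $\Omega\subseteq[n]^2$ is the set of positions of the free entries, and $\phi_{kl}(t)=\bE(\ze^{tA(n)_{kl}})$ for $(k,l)\in\Omega$ and $t\in R$.
\item $\be=\al_n(1-\al_n)$ and $\lambda=n\be$. If $\al_n\le n^{-1/2}$ then $\lambda\ge n\al_n-1$, and otherwise $\lambda\ge\sqrt n/2$. Hence $\lambda-\log n\to\infty$.
\item $G^*=\Hom(G,R)$ is the dual of $G$, and $V=G\times G^*$. Thus $|V|=|G|^2$.
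\item $\epsilon=0,1,-1$ according as $\fM_n=\M_n,\Sym_n,\Alt_n$. For $v=(g,h)$ and $v'=(g',h')$ in $V$, put
$$
B(v,v')=h'(g)+\epsilon h(g'),\qquad Q(v)=h(g).
$$
A subgroup $W\le V$ is \emph{isotropic} if $B$ vanishes on $W\times W$.
\end{itemize}

\subsection{Moment formula} \label{Sub22}
For $A\in\fM_n(R)$, a homomorphism $\cok(A)\to G$ is a tuple $(g_k)\in G^n$ such that $\sum_kA_{kl}g_k=0$ for every $l$. We detect the $l$-th equation by averaging over $h_l\in G^*$, and write $v_k=(g_k,h_k)$. This gives
$$
\#\Hom(\cok(A),G)=\frac1{|G|^n}\sum_{\bv=(v_1,\ldots,v_n)\in V^n}\ze^{\sum_{k,l}A_{kl}h_l(g_k)}.
$$
In the exponent, the coefficient of the free entry $A_{kl}$ is $b_{kl}(\bv)$, where $b_{kl}(\bv)=B(v_k,v_l)$ for $k\ne l$ and $b_{kk}(\bv)=Q(v_k)$. By independence,
\begin{equation} \label{eq_moment}
\bE(\#\Hom(\cok(A(n)),G))=\frac1{|G|^n}\sum_{\bv\in V^n}\prod_{(k,l)\in\Omega}\phi_{kl}(b_{kl}(\bv)).
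\end{equation}

Call $\bv$ \emph{trivial} if $b_{kl}(\bv)=0$ for all $(k,l)\in\Omega$. For a trivial tuple, the product in \eqref{eq_moment} is $1$ whatever the laws of the entries. For a nontrivial tuple and uniform entries, it is $0$. So the trivial tuples contribute exactly the moment of $U(n)$, and the difference in Theorem \ref{thm_moment} has absolute value at most
\begin{equation} \label{eq_error}
E_n:=\frac1{|G|^n}\sum_{\bv\text{ nontrivial}}w(\bv),\qquad\text{where}\quad w(\bv):=\prod_{(k,l)\in\Omega}|\phi_{kl}(b_{kl}(\bv))|.
\end{equation}

\section{Main term of the moments} \label{Sec3}

The moments of a uniform matrix are well known. We recall the computation.

\begin{prop} \label{prop_uniform}
Let $a=p^d$. Then $\bE(\#\Sur(\cok(U(n)),G))$ converges to $1$, $|\wedge^2G|$ or $|G||\wedge^2G|$ according as $\fM_n=\M_n$, $\Sym_n$ or $\Alt_n$.
\end{prop}

\begin{proof}
Write $G=\bigoplus_{i=1}^r\bZ/p^{d_i}\bZ$ with $d_1\ge\cdots\ge d_r\ge1$, so that $|\wedge^2G|=\prod_{i<j}p^{d_j}$. There are $(1+o(1))|G|^n$ surjections $F:R^n\to G$, and the moment is the sum of $\bP(FU(n)=0)$ over them. The law of $U(n)$ is invariant under $U\mapsto PUP^{T}$ for $P\in\GL_n(R)$. After a change of basis we may therefore assume that $F$ sends the first $r$ basis vectors to the standard generators of $G$, and the others to $0$.

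Then $FU(n)=0$ says that row $i$ vanishes modulo $p^{d_i}$ for each $i\le r$. For $\M_n$ this has probability $|G|^{-n}$. For $\Sym_n$ and $i<j\le r$, the congruence at position $(j,i)$ follows from the one at $(i,j)$. The remaining congruences involve distinct free entries, so the probability is $|G|^{-n}|\wedge^2G|$. For $\Alt_n$ the diagonal congruences are also automatic, which gives a further factor $|G|$.
\end{proof}

\section{Error term of the moments} \label{Sec4}

\subsection{Two lemmas} \label{Sub41}

\begin{lem} \label{lem_iso}
Let $W\le V$ be isotropic. Then either $|W|\le|G|/2$, or $|W|=|G|$ and for each $v\notin W$ at least one of the homomorphisms $B(v,\cdot)$, $B(\cdot,v)$ is nonzero on $W$. If $\epsilon\ne-1$, then $Q$ is additive on $W$.
\end{lem}

\begin{proof}
Put $B'=B$ if $\epsilon=\pm1$, and $B'(v,v')=B(v,v')+B(v',v)$ if $\epsilon=0$. Then $B'(v,v')=h'(g)\pm h(g')$ is a perfect pairing on $V$ that vanishes on $W\times W$. The orthogonal complement of $W$ for $B'$ thus satisfies $W\le W^\perp$ and $|W||W^\perp|=|G|^2$. Hence $|W|$ divides $|G|$, and $W=W^\perp$ if $|W|=|G|$. This proves the first assertion. If $\epsilon\ne-1$, then $Q(v+v')-Q(v)-Q(v')=B'(v,v')$, which proves the second.
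\end{proof}

For $m\ge1$, define
$$
\theta_m:=1-\frac{\be m}{1+a\be m}.
$$
Since $a\ge2$, we have $\theta_m\ge1/2$. By a \emph{non-constant affine map} we mean a nonzero homomorphism plus a constant.

\begin{lem} \label{lem_fourier}
Let $x_1,\ldots,x_m$ be $\al_n$-balanced random elements of $R$, and put $\phi_k(t)=\bE(\ze^{tx_k})$.
\begin{enumerate}[label=(\alph*)]
\item If $t\ne0$, then $|\phi_k(t)|\le\exp(-8\be/a^2)$.
\item If $W$ is a finite abelian group and $L_1,\ldots,L_m:W\to R$ are non-constant affine maps, then
$$
\frac1{|W|}\sum_{y\in W}\prod_{k=1}^m|\phi_k(L_k(y))|\le\theta_m .
$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $z_k$ be the difference of two independent copies of $x_k$. We first show that
\begin{equation} \label{eq_sym}
\bP(tz_k\ne0)\ge2\be\qquad\text{for all }t\ne0 .
\end{equation}
Take a prime $q$ dividing the additive order of $t$. If $tz_k=0$, then the two copies agree modulo $q$. Let $\rho\le1-\al_n$ be the largest probability of a residue class of $x_k$ modulo $q$. If $\rho\le1/2$, the copies agree with probability at most $1/2\le1-2\be$. If $\rho>1/2$, they agree with probability at most $\rho^2+(1-\rho)^2\le1-2\be$. This proves \eqref{eq_sym}.

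Now put
$$
u_k(t):=\tfrac12\left(1-|\phi_k(t)|^2\right)=\tfrac12\,\bE\left(1-\mathrm{Re}\,\ze^{tz_k}\right),\qquad\text{so that}\qquad|\phi_k(t)|\le e^{-u_k(t)} .
$$
Part (a) follows from \eqref{eq_sym}, because $1-\mathrm{Re}\,\ze^j\ge8/a^2$ for nonzero $j\in R$.

For (b), let $t$ be a nonzero value of the linear part of $L_k$. Whenever $tz_k\ne0$, the function $y\mapsto\ze^{L_k(y)z_k}$ has mean zero on $W$. By \eqref{eq_sym}, the mean of $u_k(L_k(y))$ over $W$ is therefore at least $\be$. The same is true of $\min\{u_k(L_k(y)),a\be\}$. Indeed, $L_k$ takes each of its values on at least $|W|/a$ points, so a single truncated value already contributes $\be$ to the mean. Thus
$$
\sigma(y):=\sum_{k=1}^m\min\{u_k(L_k(y)),a\be\}
$$
lies in $[0,a\be m]$ and has mean at least $\be m$. It remains to average the inequality
\[
\prod_{k=1}^m|\phi_k(L_k(y))|\le e^{-\sigma(y)}\le1-\frac{\sigma(y)}{1+\sigma(y)}\le1-\frac{\sigma(y)}{1+a\be m}. \qedhere
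\]
\end{proof}

\subsection{Proof of Theorem \ref{thm_moment}} \label{Sub42}

We must show that $E_n\to0$. Fix a large constant $C$, and choose $\ga\in(0,1)$ so that
\begin{equation} \label{eq_gamma}
a(C+\log s)^2\le s\qquad\text{for all }s\ge1/\ga .
\end{equation}
Take $n$ large enough that $\lambda\ge C+\log n$. An element of $V$ is \emph{popular} for $\bv$ if it occurs at least $N:=\ga n/|V|$ times among $v_1,\ldots,v_n$. Let $W(\bv)$ be the subgroup generated by the popular elements. At most $\ga n$ coordinates of $\bv$ lie outside $W(\bv)$.

\medskip
\noindent\textbf{Case 1: $W(\bv)$ is not isotropic.}
By bilinearity, $B(v,v')\ne0$ for some popular $v$ and $v'$, possibly equal. So there are at least $N(N-1)$ ordered pairs $k\ne l$ with $B(v_k,v_l)\ne0$. At least half of all such pairs lie in $\Omega$, since $B$ is symmetric or skew-symmetric when $\epsilon\ne0$. By Lemma \ref{lem_fourier}(a), the contribution of this case to $E_n$ is at most
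$$
|G|^n\exp\left(-4\be N(N-1)/a^2\right).
$$
This tends to $0$, because $\be N^2/n=\ga^2\lambda/|V|^2\to\infty$.

\medskip
\noindent\textbf{Case 2: $W(\bv)$ is isotropic.}
Fix an isotropic subgroup $W$ and a set $J\subseteq[n]$ of size $m\le\ga n$. Let $E(W,J)$ be the part of the sum \eqref{eq_error} coming from the nontrivial $\bv$ with $\{k:v_k\notin W\}=J$. We claim that
\begin{equation} \label{eq_claim}
E(W,J)\le|G|^m\theta_m^{\,n-m}\quad\text{if }m\ge1,\qquad E(W,\emptyset)\le\theta_1^n .
\end{equation}
If $|W|\le|G|/2$, there are at most $|G|^{2m}(|G|/2)^{n-m}$ tuples to consider. The claim then follows from $w\le1$ and the fact that every $\theta_j$ is at least $1/2$. By Lemma \ref{lem_iso}, we may now assume that $|W|=|G|$.

Suppose that $m\ge1$, and fix $(v_k)_{k\in J}$ in one of at most $|G|^{2m}$ ways. For $k\in J$ and $l\notin J$, Lemma \ref{lem_iso} shows that one of the positions $(k,l)$, $(l,k)$ lies in $\Omega$ and has a coefficient that is a nonzero homomorphism in the variable $v_l\in W$. (If $\epsilon=0$, both positions lie in $\Omega$. Otherwise the two homomorphisms in the lemma agree up to sign.) Keep one such factor of $w(\bv)$ for each pair $k \in J$, $l \notin J$, and bound all other factors by $1$. The sum over $(v_l)_{l\notin J}$ then splits into a product of $n-m$ sums over $W$. Each is at most $|G|\theta_m$ by Lemma \ref{lem_fourier}(b), which gives the first bound in \eqref{eq_claim}.

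Suppose that $m=0$. The set $W^n$ contains a nontrivial tuple only if $\epsilon\ne-1$ and $Q$ does not vanish on $W$. In that event $Q|_W$ is a nonzero homomorphism, by Lemma \ref{lem_iso}. Keeping only the $n$ diagonal factors and applying Lemma \ref{lem_fourier}(b) to each gives the second bound.

\medskip
It remains to sum \eqref{eq_claim}. First, $\theta_1^n\le\exp(-\lambda/(1+a))\to0$. For $1\le m\le\ga n$, put $s=n/m$ and $\ell=C+\log s$, so that $\ell\le\lambda$. By \eqref{eq_gamma},
$$
-\frac1m\log\theta_m^n\ \ge\ \frac{\lambda}{1+a\lambda/s}\ \ge\ \frac{\ell}{1+a\ell/s}\ \ge\ \ell-\frac{a\ell^2}{s}\ \ge\ \log s+C-1 .
$$
Together with $\binom nm\le(es)^m$ and $\theta_m^{-m}\le2^m$, this yields
$$
\binom nm|G|^m\theta_m^{\,n-m}\le\left(2|G|e^{2-C}\right)^m .
$$
Combining the two cases, we obtain
$$
\limsup_{n\to\infty}E_n\le\#\{\text{subgroups of }V\}\cdot\sum_{m\ge1}\left(2|G|e^{2-C}\right)^m .
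$$
The left side does not depend on $C$, and the right side tends to $0$ as $C\to\infty$. \qed

\section{Proof of Theorem \ref{thm_main}} \label{Sec5}

Choose $d\ge1$ with $p^{d-1}H=0$, and take $a=p^d$. Let $X_n$ and $Y_n$ be the cokernels of the reductions modulo $a$ of $A(n)$ and of the Haar matrix $U(n)$. For $A\in\fM_n(\zp)$, we have $\cok(A)\cong H$ if and only if $\cok(A)\otimes R\cong H$. If $A$ is alternating of odd size, then $\det A=0$, so $\cok(A)$ has a summand $\zp$. In that case $\cok(A)\cong\zp\times H$ if and only if $\cok(A)\otimes R\cong R\times H$. By Theorem \ref{thm_haar}, it therefore suffices to show that
\begin{equation} \label{eq_goal}
\bP(X_n\cong K)-\bP(Y_n\cong K)\to0\qquad\text{for every finite $R$-module }K .
\end{equation}

We have $\#\Hom(X,G)=\sum_{G'\le G}\#\Sur(X,G')$. By induction on $|G|$, Theorem \ref{thm_moment} also holds with $\Sur$ in place of $\Hom$. So $\bE(\#\Sur(X_n,G))$ and $\bE(\#\Sur(Y_n,G))$ both converge to the limit in Proposition \ref{prop_uniform}. For $\M_n$ and $\Sym_n$, Theorem \ref{thm_wood} now gives \eqref{eq_goal}.

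For $\Alt_n$, let $X_n'=X_n/\langle x\rangle$, where $x$ is uniform in $X_n$ given $X_n$. Define $Y_n'$ in the same way. A surjection $X_n\to G$ kills $x$ with probability $1/|G|$, so
$$
\bE(\#\Sur(X_n',G))=\frac{\bE(\#\Sur(X_n,G))}{|G|}\to|\wedge^2G|,
$$
and likewise for $Y_n'$. By Theorem \ref{thm_wood}, $\bP(X_n'\cong K')-\bP(Y_n'\cong K')\to0$ for every finite $R$-module $K'$.

We now recover $X_n$ from $X_n'$. A finite $R$-module $X$ is determined by the numbers
$$
r_j(X)=\dim_{\fp}p^{j-1}X/p^jX\qquad(1\le j\le d).
$$
The nonzero elementary divisors of an alternating matrix over $\zp$ occur in equal pairs, and $n-r_j(X_n)$ counts those not divisible by $p^j$. Hence $r_j(X_n)\equiv n\pmod2$. Moreover, $p^{j-1}X_n'$ is the quotient of $p^{j-1}X_n$ by the cyclic group $p^{j-1}X_n\cap\langle x\rangle$, so $r_j(X_n)-r_j(X_n')\in\{0,1\}$. The same statements hold for $Y_n$.

If $r_j(K)\not\equiv n\pmod2$ for some $j$, then both probabilities in \eqref{eq_goal} vanish. Otherwise $X_n\cong K$ if and only if $r_j(K)-r_j(X_n')\in\{0,1\}$ for all $j$, and the same holds for $Y_n$. This condition says that $X_n'$ lies in a finite set of isomorphism classes depending only on $K$. Summing over that set gives \eqref{eq_goal}. \qed

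\section{Sharpness and extensions} \label{Sec6}

\subsection{Sharpness of the threshold}
The zero-column argument of \cite[Section 1]{Lee25} and \cite[Section 5]{JLY26} shows that \eqref{eq_hyp} cannot be relaxed to $\al_n=(\log n+s)/n$ with $s$ constant. Let each free entry be $1$ with probability $\al_n$, and $0$ otherwise. Any $k$ given columns vanish with probability $(1-\al_n)^{kn+O(k^2)}\sim(e^{-s}/n)^k$. By the method of factorial moments, the number of zero columns converges to a Poisson variable of mean $e^{-s}$. So the corank modulo $p$ is at least $k$ with probability at least $e^{-e^{-s}}e^{-sk}/k!-o(1)$.

For the Haar model, Markov's inequality and Proposition \ref{prop_uniform} with $G=\fp^k$ bound the limit superior of this probability by $p^{k(k+1)/2}/|\GL_k(\fp)|=O(p^{-k(k-1)/2})$. This is smaller when $k$ is large. Since the limits in Theorem \ref{thm_haar} have total mass one, the conclusion of Theorem \ref{thm_main} fails in each of the three models.

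\subsection{Finite sets of primes}
For $\al_n=\frac{c\log n}{n}$ with $c>1$, the next result is \cite[Theorem 6.1]{JLY26}.

\begin{cor}
Let $\mathcal P$ be a finite set of primes. Suppose that the free entries of $A(n)\in\fM_n(\bZ)$ are independent and $\al_n$-balanced modulo each $p\in\mathcal P$, and that \eqref{eq_hyp} holds. Then the modules $\cok(A(n))\otimes\zp$, $p\in\mathcal P$, are asymptotically independent, with the limiting laws of Theorem \ref{thm_haar}. In the alternating case, $n$ tends to infinity with fixed parity.
\end{cor}

\begin{proof}
Take $a=\prod_{p\in\mathcal P}p^d$ with $d$ large. The reductions of a uniform matrix modulo the factors $p^d$ are independent, and $\#\Sur$ is multiplicative over primes. Hence Proposition \ref{prop_uniform} holds for this $a$. Theorems \ref{thm_wood} and \ref{thm_moment} allow any modulus. So the argument of Section \ref{Sec5} applies, with the numbers $r_j$ taken for each Sylow subgroup separately.
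\end{proof}

\subsection{Random graphs}
The sandpile group $S_\Gamma$ of a graph $\Gamma$ is the cokernel of its reduced Laplacian. For $\al_n=\frac{c\log n}{n}$ with $c>1$, the next result is \cite[Theorem 1.7]{JLY26}.

\begin{thm}
Assume \eqref{eq_hyp}, and let $\Gamma(n)$ be an Erd\H{o}s--R\'enyi graph on $n$ vertices with edge probability in $[\al_n,1-\al_n]$. Then $\bP(S_{\Gamma(n)}\otimes\zp\cong H)$ converges to the right side of \eqref{eq_b} for every finite abelian $p$-group $H$.
\end{thm}

\begin{proof}
Take $a=p^d$ and $\epsilon=1$. The reduced Laplacian is $\sum_{k<l}x_{kl}(e_k-e_l)(e_k-e_l)^T$. Here the $x_{kl}$ are the edge indicators, $e_1,\ldots,e_{n-1}$ is the standard basis, and $e_n=0$. Put $\phi_{kl}(t)=\bE(\ze^{tx_{kl}})$. As in Section \ref{Sub22},
$$
\bE(\#\Hom(S_{\Gamma(n)},G))=\frac1{|G|^{n-1}}\sum_{\bv\in V^n,\ v_n=0}\ \prod_{k<l}\phi_{kl}(Q(v_k-v_l)).
$$
Call $\bv$ trivial if every $Q(v_k-v_l)$ is $0$. Uniform $x_{kl}\in R$ would give a uniform matrix in $\Sym_{n-1}(R)$, so the trivial tuples contribute exactly the moment of that matrix. As in Section \ref{Sec5}, it suffices to show that the nontrivial tuples contribute $o(1)$.

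The summand is unchanged when all the $v_k$ are translated by the same element, and every tuple has a popular element. After taking absolute values and losing a constant factor, we may therefore replace the condition $v_n=0$ by the condition that $0$ is popular. If $Q(v-v')\ne0$ for some popular $v,v'$, the bound of Case 1 applies. Otherwise $Q(v)=0$ and $B(v,v')=Q(v)+Q(v')-Q(v-v')=0$ for all popular $v,v'$. Then $W=W(\bv)$ is isotropic and $Q|_W=0$, so $W^n$ contains no nontrivial tuple. If $|W|=|G|$ and $v\notin W$, then $y\mapsto Q(v-y)=Q(v)-B(v,y)$ is a non-constant affine map on $W$, by Lemma \ref{lem_iso}. So \eqref{eq_claim} holds with the same proof, and the summation in Section \ref{Sub42} completes the argument.
\end{proof}

\end{document}
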